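\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\omegb}{\overline\Omega}
\newcommand{\domeg}{\partial\Omega}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp threshold for oblique derivative problems]
{The sharp regularity threshold for comparison in nonlocal oblique derivative problems}
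\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degenerate elliptic integro-differential equations of order at most $s\in[1,2]$ in a bounded $C^{1,\alpha}$ domain. An oblique derivative condition along a $C^{1,\beta}$ vector field is imposed on the complement of the domain. Here $\alpha,\beta\in[0,1]$, and $C^{1,0}$ means Lipschitz. We prove comparison between semicontinuous viscosity sub- and supersolutions when $\alpha+\beta\ge s-1$. Whenever $\alpha+\beta<s-1$ and the dimension is at least three, we construct a linear equation for which comparison fails. Both results also cover local second-order equations, for which the threshold is $\alpha+\beta=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain. We consider the equation
\begin{equation}\label{E}
F(x,u,Du,D^2u,\I[u](x))=0\quad\text{in }\Omega
\end{equation}
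with the extended oblique derivative condition
\begin{equation}\label{BC}
\gamma(x)\cdot Du(x)=g(x)\quad\text{in }\Omega^c .
\end{equation}
The function $F$ is degenerate elliptic, and $\I$ is the L\'evy--It\^o operator
\[
\I[\phi](x)=\int\big[\phi(x+j(x,z))-\phi(x)-D\phi(x)\cdot j(x,z)1_{\{|z|<1\}}\big]\,d\mu(z).
\]
Barles, Georgelin and Jakobsen \cite{BGJ} introduced this problem, motivated by the penalization method of Lions and Sznitman \cite{LS}. Their comparison theorem for it \cite[Theorem 4.2]{BGJ} concerns $C^2$ domains and Lipschitz $\gamma$ and $g$. Our aim is to determine how much regularity of $\Omega$ and $\gamma$ comparison really requires.

The answer depends on the order of the equation. For $s\in[1,2)$, we say that \eqref{E} has \emph{order at most $s$} if $F$ does not depend on $D^2u$ and
\begin{equation}\label{order}
\int_{|z|<r}|z|^2\,d\mu(z)\le Cr^{2-s}\qquad\text{for }0<r\le1 .
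\end{equation}
Every equation has order at most $2$, and \eqref{order} is automatic for $s=2$. For example, $(-\Delta)^{\sigma/2}u+H(x,u,Du)=0$ has order at most $\max(\sigma,1)$.

We write $C^{1,0}$ for the bounded Lipschitz functions on $\R^N$. For $\alpha\in(0,1]$, $C^{1,\alpha}$ consists of those whose gradient is also $\alpha$-H\"older continuous. Given $\alpha,\beta\in[0,1]$, our assumptions on \eqref{BC} are the following.

\begin{itemize}
\item[(BC1)] There are $d\in C^{1,\alpha}$ and $r_0,\nu>0$ such that $\Omega=\{d>0\}$ and $\W=\{|d|<r_0\}$ is bounded. The field $\gamma$ is in $C^{1,\beta}$, and $-\gamma\cdot Dd\ge\nu$ a.e.\ in $\W$. The function $g$ is bounded and continuous, and is Lipschitz near $\domeg$.
\item[(BC2)] For every $x$, the solution of $\dot X_x=-\gamma(X_x)$, $X_x(0)=x$, reaches $\omegb$ at a finite first time $T_x\ge0$.
\item[(BC3)] The function $G(x)=\int_0^{T_x}g(X_x(t))\,dt$ is bounded, or else $|G(x)|\le C(1+|x|)$ and $\int_{|z|\ge1}|j(0,z)|\,d\mu<\infty$.
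\end{itemize}

For $\alpha>0$, the condition on $d$ says that $\domeg$ is of class $C^{1,\alpha}$ and that $\gamma$ points strictly outward. For $\alpha=0$, it holds if, near each $x_0\in\domeg$, the domain is the subgraph of a Lipschitz function in the direction $\gamma(x_0)$. In both cases $d$ is obtained by gluing local defining functions. Condition (BC3) controls the large jumps. It follows from the condition of the same name in \cite{BGJ}, which is stated there only for the existence theory. We need it to pass to the limit in the tail of $\I$.

Under the usual structure conditions on $F$, we show that comparison holds for equations of order at most $s$ if
\begin{equation}\label{thr}
\alpha+\beta\ge s-1
\end{equation}
(Theorem \ref{thm:comp}). For $N\ge3$, we show that it fails in general for every other triple $(\alpha,\beta,s)$ (Theorem \ref{thm:cex}).

The case $(\alpha,\beta,s)=(1,0,2)$ gives the theorem of \cite{BGJ}, under (BC3), in $C^{1,1}$ domains. For equations of order at most one, such as those driven by $(-\Delta)^{1/2}$, a Lipschitz domain and a Lipschitz field are enough. For every $s>1$ they are not, even if the domain is $C^1$. Our counterexample uses three variables, and we do not decide whether \eqref{thr} can be relaxed in the plane.

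For local degenerate equations, the known results lie at two extremes. Barles \cite{Ba93,Ba99} treats Lipschitz fields in $C^{2,1}$ domains; see \cite{BBI} for a recent use of this hypothesis. Ishii \cite{Is} treats $C^{1,1}$ fields in $C^1$ domains. Dupuis and Ishii \cite{DI} treat $C^2$ fields in nonsmooth domains, and \cite{LO} extends their work to time-dependent domains. The papers \cite{Ba93,Ba99,Is} also cover nonlinear boundary conditions, which we do not consider. Uniformly elliptic equations have a separate theory, see \cite{LZ}. For nonlocal equations, other Neumann conditions are studied in \cite{BCGJ}, and the normal condition in convex domains in \cite[Section 3]{BGJ}. We know of no earlier result for degenerate second-order equations when $\alpha$ and $\beta$ are both less than $1$, and of no earlier proof that a threshold exists.

Here is the heuristic behind \eqref{thr}. At scale $t$, the normal oscillates by $t^\alpha$, and $\gamma$ differs from an affine field by $t^{1+\beta}$. The underlying process crosses this scale at rate $t^{-s}$. Nearby reflected trajectories can therefore separate at the exponential rate $t^{1+\alpha+\beta-s}$.

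Our test-function starts from the idea of \cite{DI} to use a gauge that is constant in the direction of $\gamma$ outside a cone. We correct this gauge one dyadic scale at a time, near the tangent plane seen at that scale. This is related to Barles' regularization at a scale depending on the normal component of the gradient \cite{Ba93,Ba99}, and we also use his exponential weight. In the critical case the corrections add up to a logarithm. We absorb it by choosing the doubling parameter along a suitable sequence, in the spirit of Struwe's monotonicity trick.

Section \ref{sec:prel} contains the definition of solutions and two standard tools. The comparison theorem is proved in Section \ref{sec:comp}, and the counterexample is built in Section \ref{sec:cex}.

\section{Preliminary Results}\label{sec:prel}

Throughout the paper we assume (BC1)--(BC3) and the following conditions.

\begin{itemize}
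\item[(A1)] $\mu$ is a positive Radon measure on $\R^M\setminus\{0\}$ with $\int|z|^2\wedge1\,d\mu<\infty$. The map $j$ is measurable in $z$ and continuous in $x$ for $\mu$-a.e.\ $z$. Moreover $|j(x,z)|\le c(j)|z|$ for $|z|<1$, and
\begin{gather*}
\int|j(x,z)-j(y,z)|^2d\mu\le C|x-y|^2,\\
\int_{|z|\ge1}|j(x,z)-j(y,z)|\,d\mu\le C|x-y| .
\end{gather*}
\item[(A2)] $F(x,u,p,X,l)$ is continuous, nonincreasing in $X$ and in $l$, and Lipschitz in $l$ uniformly in the other variables. For some $\lambda_0>0$, $F-\lambda_0u$ is nondecreasing in $u$.
\end{itemize}

For $0<\delta<1$, let $\I_\delta[\phi]$ be the part of the integral $\I[\phi]$ over $|z|<\delta$, and set
\[
\I^\delta[u,p](x)=\int_{|z|\ge\delta}\big[u(x+j(x,z))-u(x)-p\cdot j(x,z)1_{\{|z|<1\}}\big]\,d\mu(z).
\]
We use the notion of solution of \cite{BGJ}.

\begin{definition}\label{def}
A locally bounded usc function $u$ on $\R^N$ is a \emph{subsolution} of \eqref{E}--\eqref{BC} if $\I^\delta[u,0](x)$ converges absolutely for all $x\in\omegb$ and $\delta\in(0,1)$, and if the following holds. Let $\phi\in C^2(\R^N)$, let $x$ maximize $u-\phi$ over $B_{c(j)\delta}(x)$, and put $p=D\phi(x)$. Then, of the two inequalities
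\[
F\big(x,u(x),p,D^2\phi(x),\I_\delta[\phi](x)+\I^\delta[u,p](x)\big)\le0,\qquad \gamma(x)\cdot p\le g(x),
\]
the first holds if $x\in\Omega$, the second holds if $x\notin\omegb$, and at least one holds if $x\in\domeg$. \emph{Supersolutions} are lsc and are defined with minima and the reverse inequalities. A \emph{solution} is a function whose usc and lsc envelopes are a sub- and a supersolution.
\end{definition}

In the rest of this section, $u$ is a subsolution and $v$ is a supersolution. The first lemma is \cite[Lemmas 2.1 and 2.2]{BGJ}. Its proof takes place in the open set $\omegb^c$ and uses no regularity of $\domeg$.

\begin{lemma}\label{lem:flow}
For $x\notin\omegb$ and $0\le t\le T_x$,
\[
u(x)\le u(X_x(t))+\int_0^tg(X_x(t'))\,dt',\qquad v(x)\ge v(X_x(t))+\int_0^tg(X_x(t'))\,dt' .
\]
\end{lemma}

It follows that $\sup_{\R^N}(u-v)=\max_{\omegb}(u-v)$, and that $u\le C+G$ and $v\ge-C+G$. It also follows that
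\begin{equation}\label{tail}
x\mapsto\int_{|z|\ge\delta}u(x+j(x,z))\,d\mu\ \text{ is usc on }\omegb,
\end{equation}
and that the same integral of $v$ is lsc. Indeed, by (BC3) the integrand is bounded above by $C$ or by $C(1+|j(x,z)|)$. By (A1), this bound depends continuously on $x$ in $L^1(\{|z|\ge\delta\},\mu)$, so Fatou's lemma applies.

The second lemma is a form of the nonlocal Jensen--Ishii lemma of \cite{JK,BI}. We include a proof because of the boundary condition.

\begin{lemma}\label{lem:JI}
Let $\bx,\by\in\omegb$ and $p,q\in\R^N$, and let $A\ge0$ be a nonzero symmetric $2N\times2N$ matrix. Suppose that, for small $\zeta=(h,k)$,
\[
u(\bx+h)-v(\by+k)\le u(\bx)-v(\by)+p\cdot h-q\cdot k+\tfrac12A\zeta\cdot\zeta .
\]
Suppose also that $\gamma(\bx)\cdot p>g(\bx)$ if $\bx\in\domeg$, and that $\gamma(\by)\cdot q<g(\by)$ if $\by\in\domeg$. Then there are symmetric matrices $X,Y$ with $-2\|A\|I\le\diag(X,-Y)\le2A$ such that, as $\delta\to0$,
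\[
F\big(\bx,u(\bx),p,X,\I^\delta[u,p](\bx)+o(1)\big)\le0\le F\big(\by,v(\by),q,Y,\I^\delta[v,q](\by)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Put $U(h)=u(\bx+h)-u(\bx)-p\cdot h$ and $V(k)=v(\by+k)-v(\by)-q\cdot k$. With $\lambda=2\|A\|$ and a small $r\le1$, define
\[
\hat U(h)=\max_{|h'|\le r}\big[U(h')-\tfrac\lambda2|h-h'|^2\big],\qquad
\hat V(k)=\min_{|k'|\le r}\big[V(k')+\tfrac\lambda2|k-k'|^2\big].
\]
Then $\hat U(h)-\hat V(k)\le\frac\lambda2A(\lambda-A)^{-1}\zeta\cdot\zeta\le A\zeta\cdot\zeta$, and $\hat U(0)=\hat V(0)=0$.

The function $\hat U(h)-\hat V(k)$ is semiconvex. We apply Aleksandrov's theorem and Jensen's lemma, as proved in \cite[Appendix]{CIL}. They give $a_i\to0$ and points $\zeta_i=(h_i,k_i)\to0$ of twice differentiability which maximize
\[
\hat U(h)-\hat V(k)-A\zeta\cdot\zeta-|\zeta|^4-a_i\cdot\zeta
\]
over the closed unit ball. Along a subsequence, $D^2\hat U(h_i)\to X$ and $D^2\hat V(k_i)\to Y$, and $X,Y$ satisfy the stated bounds. Moreover $P_i=D\hat U(h_i)\to0$.

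Let $h_i'$ attain the maximum defining $\hat U(h_i)$. Then $h'_i=h_i+P_i/\lambda\to0$ and $U(h_i')\to0$. For $|h|\le r/2$ and large $i$,
\[
U(h'_i+h)-U(h'_i)\le\hat U(h_i+h)-\hat U(h_i)\le P_i\cdot h+C|h|^2,
\]
with $C$ independent of $i$. By the first inequality, $u$ is locally touched from above at $x_i=\bx+h_i'$ by a quadratic with gradient $p_i=p+P_i$ and Hessian $X_i=D^2\hat U(h_i)+I/i$. For large $i$, either $x_i\in\Omega$ or $\gamma(x_i)\cdot p_i>g(x_i)$. Hence $x_i\in\omegb$ and the inequality for $F$ holds there.

Use that inequality with a splitting radius $\delta_i<\delta$, and estimate the jumps with $\delta_i\le|z|<\delta$ by the quadratic bound above. For $c(j)\delta\le r/2$ we get
\[
F\Big(x_i,u(x_i),p_i,X_i,\I^\delta[u,p_i](x_i)+C\int_{|z|<\delta}|z|^2d\mu\Big)\le0 .
\]
Now let $i\to\infty$, using \eqref{tail} and (A2). The argument for $v$ is symmetric.
\end{proof}

\section{Oblique derivative conditions in domains of low regularity}\label{sec:comp}

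We need one more condition on $F$. Let $J=\left(\begin{smallmatrix}I&-I\\-I&I\end{smallmatrix}\right)$.

\begin{itemize}
\item[(A3)] For all $R,K>0$ there is a modulus $\omega_{R,K}$ such that
\[
F(y,u,q,Y,l)-F(x,u,p,X,l)\le\omega_{R,K}(\eta)
\]
whenever $\eps,\eta\in(0,1)$, $x,y\in\omegb$, $|u|\le R$, $l\in\R$, and
\begin{gather*}
|x-y|\le\eta\eps,\qquad |p|+|q|\le K(1+\eta/\eps),\\
|p-q|\le K\eta\eps(1+|p|\wedge|q|),\\
-K\eps^{-2}I\le\diag(X,-Y)\le K\eps^{-2}J+K\eta I .
\end{gather*}
\end{itemize}

Condition (A3-3) of \cite{BGJ}, which goes back to \cite{Ba99}, implies (A3); we have added the restriction on $|p|+|q|$. Conditions (A2) and (A3) hold for
\[
F=-\operatorname{Tr}(\sigma\sigma^T(x)X)-b(x)\cdot p+c(x)u-al-f(x)
\]
when $\sigma,b$ are Lipschitz, $c\ge\lambda_0$ and $f$ are continuous, and $a\ge0$ is a constant. They also hold for inf-sups of such operators with uniform bounds and moduli.

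\begin{theorem}[Comparison]\label{thm:comp}
Assume (A1)--(A3) and (BC1)--(BC3). Suppose that \eqref{E} has order at most $s\in[1,2]$ and that $\alpha+\beta\ge s-1$. If $u$ is a subsolution and $v$ is a supersolution of \eqref{E}--\eqref{BC}, then $u\le v$ in $\R^N$. In particular there is at most one solution, and it is continuous.
\end{theorem}

By decreasing $\alpha$ and $\beta$, we may assume in this section that
\[
s=1+\alpha+\beta .
\]

\subsection{The test-function}

Let $\gamma_t$ and $d_t$ be the mollifications of $\gamma$ and $d$ by an even kernel supported in $B_t$, and let $n_t=-Dd_t$. For $t\le1$ and $i=1,2$,
\begin{equation}\label{moll}
\begin{gathered}
|\gamma_t-\gamma|\le Ct^{1+\beta},\qquad |D\gamma_t-D\gamma|\le Ct^\beta,\qquad|D^2\gamma_t|\le Ct^{\beta-1},\\
|n_t|\le C,\qquad|n_t+Dd|\le Ct^\alpha,\qquad|D^in_t|\le Ct^{\alpha-i}.
\end{gathered}
\end{equation}
Put $\W_i=\{|d|<2^{-i}r_0\}$. By (BC1), there is $t_*>0$ such that
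\begin{equation}\label{trans}
n_t\cdot\gamma\ge\nu/2\quad\text{and}\quad n_t\cdot\gamma_{t'}\ge\nu/2\qquad\text{in }\W_1,\quad\text{for }t,t'\le t_* .
\end{equation}
Letting $t\to0$, we see that $d$ increases strictly along the curves $X_x$ in $\W_1$. In particular $\omegb=\{d\ge0\}$. The smooth function $\tilde d=-\frac2\nu d_{t_*}$ is bounded, has bounded derivatives, and satisfies $\gamma\cdot D\tilde d\ge1$ in $\W_1$.

For small $\tau>0$ we set
\[
L=\log(1/\tau),\qquad\Lambda_\tau(r)=Lr+\min(r^{s-1},\tau^{s-2}r).
\]
Split the unit ball into $\{|z|<\tau\}$ and $O(L)$ dyadic shells. Then \eqref{order} gives
\begin{equation}\label{logint}
\int_{|z|<1}|z|\,\Lambda_\tau(c(j)|z|)\,d\mu\le CL .
\end{equation}

The main step is the following lemma. In it, $C$ never depends on $\tau$.

\begin{lemma}\label{lem:Q}
There are $C,r_1>0$ such that, for every small $\tau>0$, there is a $C^1$ function $Q(m,\xi)$ on $\R^{2N}$, even and homogeneous of degree two in $\xi$, with the following properties.

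(i) $C^{-1}|\xi|^2\le Q\le C|\xi|^2$, $\ |D_mQ|\le C|\xi|^2$, and $C^{-1}|\xi|\le|D_\xi Q|\le C|\xi|$.

(ii) For all $m,\xi,h,k\in\R^N$,
\[
Q(m+h,\xi+k)-Q(m,\xi)-DQ(m,\xi)\cdot(h,k)\le CL|k|^2+C|\xi|^2|h|\Lambda_\tau(|h|).
\]

(iii) If $x\in\W_3$, $|x-y|\le r_1$ and $d(x)\le d(y)$, then at $m=\frac{x+y}2$, $\xi=x-y$,
\[
\gamma(x)\cdot\big(\tfrac12D_mQ+D_\xi Q\big)\ge-C\tau|\xi| .
\]
\end{lemma}

\begin{proof}
We take $r_1$ so small that $[x,y]\subset\W_2$ in (iii). We first construct a smooth function $\cR$ on $\W_1\times(\R^N\setminus\{0\})$, even and homogeneous of degree one in $\xi$, with three properties. For $|\xi|=1$ and $[m,m+h]\subset\W_1$,
\begin{gather}
C^{-1}\le\cR\le C,\qquad|D\cR|\le C,\qquad|D_\xi^2\cR|+|D_mD_\xi\cR|\le CL,\label{R1}\\
|D_m\cR(m+h,\xi)-D_m\cR(m,\xi)|\le C\Lambda_\tau(|h|).\label{R2}
\end{gather}
For $x\ne y$ as in (iii),
\begin{equation}\label{R3}
\gamma(m)\cdot D_\xi\cR(m,\xi)\ge-C(|\xi|+\tau).
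\end{equation}
Consider the bounded functions of $m$ whose gradient is bounded and has modulus $C\Lambda_\tau$. Since $\Lambda_\tau(r)\ge r$, this class is stable under products and under composition with smooth functions. We use this without further comment.

\smallskip
\emph{Step 1: the basic gauge.} Write $\hat e=e/|e|$ for $e\neq0$. There is $\kappa\in(0,1)$ such that, if $r_1$ is small and $x\neq y$ are as in (iii),
\begin{equation}\label{cone}
|\hat\xi+\hat\gamma(m)|\ge2\kappa .
\end{equation}
Otherwise \eqref{trans} would give $n_t\cdot\hat\xi\le-c<0$ on $[x,y]$ for all small $t$, and hence $d(x)\ge d(y)+c|\xi|$.

Let $\varrho$ be a smooth probability density with compact support in $(\frac12,1)$. Define
\[
\cN(e,\xi)=\int\max\big(|\xi-(\hat e\cdot\xi)\hat e|,\ \kappa\theta|\hat e\cdot\xi|\big)\varrho(\theta)\,d\theta .
\]
This function is even and homogeneous of degree one in $\xi$, and comparable to $|\xi|$. It is smooth for $e,\xi\ne0$, because near a zero of one entry of the maximum only the other entry is active. The first entry is constant in the direction $e$. So $e\cdot D_\xi\cN<0$ forces $\hat e\cdot\xi<0$ and $|\xi-(\hat e\cdot\xi)\hat e|<\kappa|\hat e\cdot\xi|$. Therefore
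\begin{equation}\label{Nmono}
e\cdot D_\xi\cN(e,\xi)\ge0\qquad\text{if }|\hat\xi+\hat e|\ge\kappa .
\end{equation}

If $\alpha=0$, we take $\cR=\cN(\gamma_\tau(m),\xi)$. Then \eqref{R1} is clear. We get \eqref{R2} because $D\gamma_\tau$ has modulus $C\min(r^\beta,\tau^{\beta-1}r)$ and $\beta=s-1$. Finally \eqref{R3} follows from \eqref{cone}, \eqref{Nmono} and $|\gamma_\tau-\gamma|\le C\tau$. In Steps 2--4 we assume that $\alpha>0$, so that $s>1$.

\smallskip
\emph{Step 2: correction across scales.} Let $t_0\le t_*$ be a small constant, independent of $\tau$. Put $t_k=2^{-k}t_0$, and choose $\ell\le CL$ with $\tau/2<t_\ell\le\tau$. We write $\gamma_k,n_k$ for $\gamma_{t_k},n_{t_k}$. Sums over $k$ run from $0$ to $\ell-1$.

Define matrices $S_k$ and vectors $c_k$ on $\W_1$ by
\[
S_0=I,\qquad c_k=\frac{S_k(\gamma_{k+1}-\gamma_k)}{n_k\cdot\gamma_{k+1}},\qquad S_{k+1}=S_k-c_k\otimes n_k .
\]
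Then $S_{k+1}\gamma_{k+1}=S_k\gamma_k$, and so
\begin{equation}\label{S}
S_\ell\gamma_\ell=\gamma_0,\qquad S_\ell=I-\sum_kc_k\otimes n_k .
\end{equation}
The norms $\|f\|_k=\sum_{i=0}^2\frac{t_k^i}{i!}\sup_{\W_1}|D^if|$ are submultiplicative and decrease with $k$. By \eqref{moll} and \eqref{trans}, $\|S_{k+1}\|_{k+1}\le(1+Ct_k^{1+\beta})\|S_k\|_k$. Hence
\begin{equation}\label{ck}
\|S_k\|_k\le C,\qquad\|c_k\|_k\le Ct_k^{1+\beta},
\end{equation}
with $C$ independent of $t_0$.

If $d(x)\le d(y)$, then
\[
0\le d(y)-d(x)\le n_k(m)\cdot\xi+C(t_k^\alpha+|\xi|^\alpha)|\xi| .
\]
So there is a constant $A_0$ such that, with
\[
\delta_k=A_0t_k^\alpha,\qquad\sigma_k=\frac{n_k(m)\cdot\xi}{\delta_k|\xi|},
\]
we have
\begin{equation}\label{side}
\sigma_k\ge-1\qquad\text{if }d(x)\le d(y)\text{ and }t_k\ge|\xi| .
\end{equation}

Fix a smooth, odd, compactly supported function $\varphi$ with $\varphi(\sigma)=\sigma$ on $[-2,2]$. Fix also a smooth, even, convex function $\vartheta$ with $\vartheta=0$ on $[-1,1]$ and $\vartheta'=1$ on $[2,\infty)$. Note that $|\vartheta-\sigma\vartheta'|\le2|\vartheta'|$. Set
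\[
\Phi_k=\delta_k|\xi|\varphi(\sigma_k),\qquad\Theta_k=\delta_k|\xi|\vartheta(\sigma_k),\qquad\zeta=\xi-\sum_kc_k\Phi_k ,
\]
and, with a large constant $A_1$ chosen in Step 4,
\[
\cR=\cN(\gamma_0,\zeta)+A_1\sum_kt_k^{1+\beta}\Theta_k .
\]
We have $|\zeta-\xi|\le Ct_0|\xi|$. We fix $t_0$ so small that $|\zeta-\xi|\le|\xi|/2$, that $2\delta_0\|\gamma\|_\infty\le\nu/4$, and that \eqref{cone} implies $|\hat\zeta+\hat\gamma_0|\ge\kappa$.

\smallskip
\emph{Step 3: proof of \eqref{R1} and \eqref{R2}.} Let $|\xi|=1$ and $t=t_k$. For $f=\varphi$ or $f=\vartheta$, the function $(a,b)\mapsto bf(a/b)$, $b>0$, has bounded first derivatives, and its second derivatives are bounded by $C/b$. We evaluate it at $a=n_k\cdot\xi$ and $b=\delta_k|\xi|$. For $f_k=\Phi_k$ or $f_k=\Theta_k$, this gives
\begin{gather*}
|f_k|+|D_\xi f_k|\le C,\qquad|D_mf_k|\le Ct^{\alpha-1},\\
|D^2_\xi f_k|\le Ct^{-\alpha},\qquad|D_mD_\xi f_k|\le Ct^{-1},\qquad|D_m^2f_k|\le Ct^{\alpha-2}.
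\end{gather*}
In addition $|\Phi_k|\le Ct^\alpha$. By \eqref{ck}, both $H_k=c_k\Phi_k$ and $H_k=t^{1+\beta}\Theta_k$ therefore satisfy
\begin{gather*}
|H_k|+|D_\xi H_k|\le Ct^{1+\beta},\qquad|D_mH_k|\le Ct^{s-1},\\
|D_\xi^2H_k|+|D_mD_\xi H_k|\le C,\qquad|D_m^2H_k|\le Ct^{s-2}.
\end{gather*}
Summing over $k$ gives \eqref{R1}, since $s>1$, $\ell\le CL$ and $\Theta_k\ge0$. For \eqref{R2}, it is enough to note that
\[
\sum_k\min(t_k^{s-1},t_k^{s-2}r)\le C\Lambda_\tau(r).
\]
For $s<2$ this follows by summing geometric series, and for $s=2$ from $\ell\le CL$.

\smallskip
\emph{Step 4: proof of \eqref{R3}.} Let $\partial=\gamma(m)\cdot D_\xi$ and $\Sigma=\sum_{|\sigma_k|>2}t_k^{1+\beta}$. If $|\sigma_k|\le2$, then $\partial\Phi_k=n_k\cdot\gamma$. For every $k$, $\partial\Phi_k$ is bounded. By \eqref{S},
\[
\partial\zeta=S_\ell\gamma+O(\Sigma)=\gamma_0+O(\tau+\Sigma).
\]
Then \eqref{Nmono} yields
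\[
\partial\big[\cN(\gamma_0,\zeta)\big]\ge-C_1(\tau+\Sigma),
\]
where $C_1$ does not depend on $A_1$. If $t_k\ge|\xi|$, then $\vartheta'(\sigma_k)\ge0$ by \eqref{side}, and
\[
\partial\Theta_k=\vartheta'(\sigma_k)\,n_k\cdot\gamma+\delta_k\big(\vartheta(\sigma_k)-\sigma_k\vartheta'(\sigma_k)\big)\gamma\cdot\hat\xi
\ge\frac\nu4\vartheta'(\sigma_k)\ge\frac\nu4\,1_{\{|\sigma_k|>2\}} .
\]
With $A_1=4C_1/\nu$, these terms cancel the part of $C_1\Sigma$ with $t_k\ge|\xi|$. All remaining terms are bounded by $C\tau+C\sum_{t_k<|\xi|}t_k^{1+\beta}\le C(\tau+|\xi|)$.

\smallskip
\emph{Step 5: conclusion, for all $\alpha$.} Choose $\chi\in C_c^\infty(\W_1)$ with $0\le\chi\le1$ and $\chi=1$ on $\W_2$. Put
\[
Q(m,\xi)=e^{K_1\tilde d(m)}\big[\chi(m)\cR(m,\xi)^2+(1-\chi(m))|\xi|^2\big],\qquad Q(m,0)=0 .
\]
In the situation of (iii), \eqref{R1} and \eqref{R3} give
\[
\gamma(x)\cdot\big(\tfrac12D_mQ+D_\xi Q\big)\ge e^{K_1\tilde d(m)}\Big(\frac{K_1}4\cR^2-C|\xi|^2-C\tau|\xi|\Big).
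\]
Here $r_1$ is small and $C$ does not depend on $K_1$. This proves (iii) for large $K_1$. Property (i) follows from \eqref{R1} and Euler's identity.

For (ii), we split the remainder into three terms and use \eqref{R1} and \eqref{R2}:
\begin{align*}
Q(m+h,\xi+k)-Q(m+h,\xi)-D_\xi Q(m+h,\xi)\cdot k&\le CL|k|^2,\\
\big(D_\xi Q(m+h,\xi)-D_\xi Q(m,\xi)\big)\cdot k&\le CL|\xi||h||k|,\\
Q(m+h,\xi)-Q(m,\xi)-D_mQ(m,\xi)\cdot h&\le C|\xi|^2|h|\Lambda_\tau(|h|).
\end{align*}
It remains to use $|\xi||h||k|\le|k|^2+|\xi|^2|h|^2$ and $\Lambda_\tau(r)\ge Lr$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}

Suppose that $M:=\sup(u-v)=\max_{\omegb}(u-v)>0$. After decreasing $r_0$, we may assume that $g$ is Lipschitz on $\W$. Then $w=\chi g\gamma/|\gamma|^2$ is bounded and Lipschitz, and $w\cdot\gamma=g$ on $\W_2$.

Fix $\eta\in(0,1)$. For small $\eps$, set
\[
\tau=\eps^2,\qquad\he=\eps/\sqrt L,\qquad\rho=\eta\he .
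\]
With $m=\frac{x+y}2$, $\xi=x-y$, and $w_\rho$ the mollification of $w$, define
\[
\psi(x,y)=\frac{Q(m,\xi)}{\eps^2}+w_\rho(m)\cdot\xi+K_2\rho\big(\tilde d(x)+\tilde d(y)\big).
\]
From now on, $C$ is independent of $\eps$ and $\eta$. Let $x\in\W_3$, $|\xi|\le\rho$ and $d(x)\le d(y)$. Lemma \ref{lem:Q}(iii) gives $\gamma(x)\cdot D_x\psi\ge g(x)-C\rho+K_2\rho$, with $C$ independent of $K_2$. Since $Q$ is even in $\xi$, the symmetric estimate holds in $y$. We can therefore fix $K_2$ so that, for $|\xi|\le\rho$,
\begin{equation}\label{avoid}
\begin{aligned}
\gamma(x)\cdot D_x\psi&>g(x)&&\text{if }x\in\W_3\text{ and }d(x)\le d(y),\\
-\gamma(y)\cdot D_y\psi&<g(y)&&\text{if }y\in\W_3\text{ and }d(y)\le d(x).
\end{aligned}
\end{equation}

The set $\cD=\{d\ge-r_0/16\}$ is a compact neighborhood of $\omegb$. Let $(\bx,\by)$ maximize $u(x)-v(y)-\psi(x,y)$ over $\cD\times\cD$. Put
\[
\bar\xi=\bx-\by,\qquad p=D_x\psi(\bx,\by),\qquad q=-D_y\psi(\bx,\by).
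\]

\smallskip
\emph{Step 1: choice of $\eps$.} By Lemma \ref{lem:Q}(i), there is a constant $\theta>1$ such that
\[
\frac{2|\xi|^2}{(\theta\eps)^2}-C\eps\le\psi\le\frac{\theta^2|\xi|^2}{\eps^2}+C\eps .
\]
The function $M(\eps)=\max_{\cD\times\cD}[u(x)-v(y)-|x-y|^2/\eps^2]$ is nondecreasing and at least $M$. The bounds on $\psi$ give
\[
M(\eps/\theta)-C\eps\le u(\bx)-v(\by)-\psi(\bx,\by)\le M(\theta\eps)-\frac{|\bar\xi|^2}{(\theta\eps)^2}+C\eps .
\]
For $\eps_i=\theta^{-2i}$, the differences $M(\theta\eps_i)-M(\eps_i/\theta)$ telescope. Hence $\sum_i|\bar\xi_i|^2/\eps_i^2<\infty$. Since $L_i=4i\log\theta$ and $\sum1/i=\infty$, there is a subsequence along which
\begin{equation}\label{key}
\frac{|\bar\xi|^2}{\he^2}=L\,\frac{|\bar\xi|^2}{\eps^2}\longrightarrow0 .
\end{equation}
All limits $\eps\to0$ are now taken along this subsequence, with $\eta$ fixed. In particular $|\bar\xi|/\rho\to0$.

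We may assume that $\bx,\by\to x_0$. As $u(\bx)-v(\by)\ge M-C\eps$, semicontinuity gives
\[
u(x_0)-v(x_0)=M,\qquad u(\bx)\to u(x_0),\qquad v(\by)\to v(x_0).
\]

\smallskip
\emph{Step 2: the maximum points lie in $\omegb$.} Suppose that $d(\bx)<0$ and $d(\bx)\le d(\by)$. For small $t>0$, the point $X_{\bx}(t)$ stays in $\cD$. By Lemma \ref{lem:flow} and maximality,
\[
-\int_0^tg(X_{\bx}(t'))\,dt'\le u(X_{\bx}(t))-u(\bx)\le\psi(X_{\bx}(t),\by)-\psi(\bx,\by).
\]
Dividing by $t$ and letting $t\to0$ gives $\gamma(\bx)\cdot p\le g(\bx)$, contrary to \eqref{avoid}. The case $d(\by)<0$, $d(\by)\le d(\bx)$ is symmetric. So $\bx,\by\in\omegb$.

If $\bx\in\domeg$, then $0=d(\bx)\le d(\by)$, and \eqref{avoid} gives $\gamma(\bx)\cdot p>g(\bx)$. Likewise $\gamma(\by)\cdot q<g(\by)$ if $\by\in\domeg$.

\smallskip
\emph{Step 3: estimates on $\psi$.} By Lemma \ref{lem:Q}(i) and \eqref{key},
\[
C^{-1}\frac{|\bar\xi|}{\eps^2}-C\le|p|,|q|\le C\Big(1+\frac{|\bar\xi|}{\eps^2}\Big),\qquad
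|p-q|\le C\Big(\frac{|\bar\xi|^2}{\eps^2}+\rho\Big).
\]
Since $|\bar\xi|\le\rho=\eta\he$ and $\he\le\eps$, it follows that
\begin{equation}\label{pq}
\begin{gathered}
|p|+|q|\le C(1+\eta/\he),\qquad|p-q|\le C\eta\he(1+|p|\wedge|q|),\\
|p||\bar\xi|+|p-q|\to0 .
\end{gathered}
\end{equation}

Next let $h_1,h_2\in\R^N$, $h=\frac{h_1+h_2}2$ and $k=h_1-h_2$. The first-order Taylor remainder of $w_\rho(m)\cdot\xi$ is at most
\[
C\frac{|\bar\xi|}\rho|h|^2+C|h||k|\le C\frac{|k|^2}{\he^2}+o(1)|h|^2 .
\]
Together with Lemma \ref{lem:Q}(ii), this yields
\begin{multline}\label{taylor}
\psi(\bx+h_1,\by+h_2)-\psi(\bx,\by)-p\cdot h_1+q\cdot h_2\\
\le C\frac{|h_1-h_2|^2}{\he^2}+C\frac{|\bar\xi|^2}{\eps^2}|h|\Lambda_\tau(|h|)+o(1)\big(|h_1|^2+|h_2|^2\big),
\end{multline}
where $o(1)\to0$ as $\eps\to0$, uniformly in $h_1,h_2$.

For fixed $\eps$ we have $\Lambda_\tau(r)\le C_\tau r$. So Lemma \ref{lem:JI} applies with some matrix $A$ and gives matrices $X,Y$. If $s=2$, then $\Lambda_\tau(r)\le2Lr$, and by \eqref{key} we may take $A=C\he^{-2}J+\eta I$. If $s<2$, then $F$ does not depend on its matrix argument, and we replace $X$ and $Y$ by $0$. In both cases, all the restrictions in (A3) hold with $\he$ in place of $\eps$, and with $K$ independent of $\eps$ and $\eta$.

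Take $R=\sup_{\omegb}|v|$. Subtracting the two inequalities of Lemma \ref{lem:JI} and using (A2) and (A3), we get
\begin{equation}\label{final}
\lambda_0\big(u(\bx)-v(\by)\big)\le\omega_{R,K}(\eta)+C\limsup_{\delta\to0}\big(\I^\delta[u,p](\bx)-\I^\delta[v,q](\by)\big)^+ .
\end{equation}

\smallskip
\emph{Step 4: the nonlocal terms.} Write $j_1=j(\bx,z)$ and $j_2=j(\by,z)$. Fix $\delta_0\in(0,1)$ with $\omegb+B_{c(j)\delta_0}\subset\cD$.

For $|z|<\delta_0$, maximality bounds the difference of the two integrands by the left side of \eqref{taylor} with $h_i=j_i$. By (A1), \eqref{logint} and \eqref{key}, the contribution of these $z$ is at most
\[
C\frac{|\bar\xi|^2}{\he^2}+CL\frac{|\bar\xi|^2}{\eps^2}+o(1)=o(1),
\]
uniformly in $\delta$.

For $\delta_0\le|z|<1$, the gradient terms contribute at most $C(|p||\bar\xi|+|p-q|)$, which tends to $0$ by \eqref{pq}. By \eqref{tail} and Step 1, the upper limit of the remaining terms is at most
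\[
\int_{|z|\ge\delta_0}\big[(u-v)(x_0+j(x_0,z))-M\big]\,d\mu\le0 .
\]

Letting $\eps\to0$ in \eqref{final}, we obtain $\lambda_0M\le\omega_{R,K}(\eta)$. This is false for small $\eta$. \qed

\medskip
For many equations the Lipschitz condition on $g$ is not needed.

\begin{corollary}
Suppose in addition that $F$ is uniformly continuous in $(p,X)$, uniformly in the other variables. Then Theorem \ref{thm:comp} holds when $g$ is only bounded and continuous.
\end{corollary}

\begin{proof}
Take $t_*$ small and compose $\tilde d$ with a smooth nondecreasing function that is eventually constant. This gives a bounded smooth function $\theta$ with bounded derivatives, such that $\gamma\cdot D\theta\ge0$ in $\Omega^c$ and $\gamma\cdot D\theta\ge1$ in a neighborhood $\mathcal V\subset\W_1$ of $\domeg$.

For $\kappa>0$, choose a continuous $\tilde g$, Lipschitz near $\domeg$, with $|\tilde g-g|\le\kappa1_{\mathcal V}$. It satisfies (BC3), because the time $X_x$ spends in $\mathcal V\setminus\omegb$ is bounded uniformly in $x$. By (A2) and the uniform continuity, there are constants $c_\kappa\to0$ such that $u-\kappa\theta-c_\kappa$ and $v+\kappa\theta+c_\kappa$ are a sub- and a supersolution with datum $\tilde g$. Apply Theorem \ref{thm:comp} and let $\kappa\to0$.
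\end{proof}

\section{Failure of comparison below the threshold}\label{sec:cex}

\begin{theorem}[Sharpness]\label{thm:cex}
Let $N\ge3$, $\alpha,\beta\ge0$ and $1+\alpha+\beta<s\le2$. There are a domain $\Omega$, a field $\gamma$ and a linear equation of order at most $s$ with the following properties. Conditions (A1)--(A3) and (BC1)--(BC3) hold with $g=0$, and there are a bounded subsolution $u$ and a bounded supersolution $v$ with $u(0)>v(0)$. For $s=2$ the equation is local.
\end{theorem}

The idea is that a segment of the boundary is invariant for the reflected dynamics. The subsolution is supported on this segment. Along it, the normal and the field oscillate in phase and drive nearby trajectories away, and the supersolution measures this effect.

We give the proof for $N=3$, with points $P=(x,y,z)$, and treat $N>3$ at the end. By increasing $\alpha$ and $\beta$ slightly, we may assume that $\alpha,\beta>0$. We still have $s_0:=1+\alpha+\beta<s$.

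\subsection{The domain and the equation}

Fix an integer $k\ge2$ with $k(s-s_0)>3$. For $x>0$, let
\[
r(x)=x^k,\qquad\Phi(x)=\frac{x^{1-k}}{k-1},\qquad\text{so that }\Phi'=-\frac1r .
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. With a small $x_*\le\frac14$, define for $x>0$
\begin{gather*}
a(x)=\chi(x/x_*)\,r^\alpha\cos\Phi,\qquad b(x)=\chi(x/x_*)\,r^{1+\beta}\cos\Phi,\\
h(x,z)=a(x)\,z\,\chi(z/r).
\end{gather*}
For $x\le0$ we set all three functions equal to $0$. For $i\le2$,
\begin{equation}\label{ab}
|a^{(i)}|\le Cr^{\alpha-i},\qquad|b^{(i)}|\le Cr^{1+\beta-i},\qquad|D^ih|\le Cr^{1+\alpha-i}.
\end{equation}
Hence $b\in C^{1,\beta}$ and $h\in C^{1,\alpha}$. To see this, compare the gradients at two points, and let $r$ be the larger of their two values of $r(x)$. Use the bounds with $i=2$ if their distance is less than $r$, and those with $i=1$ otherwise. We take $x_*$ so small that $|a|$, $|b|$ and $|b\,\partial_zh|$ are at most $\frac12$.

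Let $\mathcal C=(-3,3)^3$ and $P_0=(0,10,0)$. Choose a smooth bounded convex domain that contains $P_0$ and coincides with $\{y>0\}$ in $\mathcal C$. We obtain $\Omega$ by replacing its part in $\mathcal C$ with $\{y>h(x,z)\}\cap\mathcal C$. Choose a cut-off $\Xi\in C_c^\infty(\mathcal C)$ with $0\le\Xi\le1$ and $\Xi=1$ on $[-2,2]^3$, and put
\[
\gamma=-\Xi\,(0,1,b(x))+(1-\Xi)\frac{P-P_0}{\sqrt{1+|P-P_0|^2}} .
\]
This field points strictly outward on $\domeg$. On the perturbed part, this is because $1-b\,\partial_zh\ge\frac12$, and elsewhere it follows from convexity. Also $\gamma\cdot(P-P_0)>0$ for $P\ne P_0$, which gives (BC2). Thus (BC1)--(BC3) hold with $g=0$.

Let $\sigma(x)=\frac12\min(x^+,1)$. We define an operator $\cL$ acting on the variable $x$ only. For $s=2$, let $\cL\phi=\sigma^2\partial_x^2\phi$. For $s<2$, let
\[
\cL\phi(x)=\int_{-1}^1\big[\phi(x+\sigma(x)\zeta)-\phi(x)-\sigma(x)\zeta\,\phi'(x)\big]\frac{d\zeta}{|\zeta|^{1+s}} .
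\]
Our equation is
\begin{equation}\label{ex}
u-\cA u=f,\qquad\cA=\lambda\partial_x+\cL+\gamma\cdot D ,
\end{equation}
with a small $\lambda\in(0,1]$ and a smooth $f$. It has order at most $s$ and satisfies (A1)--(A3). We choose $f$ so that $0\le f\le1$ and
\[
f=1\ \text{ on }[\lambda,3\lambda]\times\{(0,0)\},\qquad f=0\ \text{ on }\{x>0,\ z>r(x)^6/2\}.
\]

\subsection{The subsolution}

Let $\cL_0$ be the operator $\cL$ with $\sigma(x)=x/2$ on $[0,\infty)$. It commutes with dilations. Take a smooth $U\ge0$ on $[0,\infty)$ with $U=c_0e^x$ on $[0,2]$ and $U=0$ on $[3,\infty)$. By convexity, $U-U'-\cL_0U\le0$ on $[0,1]$. After multiplying $U$ by a small constant, we have $0<c_0\le1$ and $U-U'-\cL_0U\le1$ on $[1,3]$. The function $U$ does not depend on $\lambda$. Define
\[
u(x,y,z)=U(x/\lambda)\quad\text{if }x\ge0,\ y=z=0,\qquad u=0\quad\text{elsewhere}.
\]

This function is usc, and we check that it is a subsolution for small $\lambda$. Where $u=0$, it attains its global minimum. A test function touching from above then has a local minimum, so both inequalities of Definition \ref{def} hold.

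Where $u>0$, the point lies on $\domeg$, and it is enough to consider a test function $\phi$ with $\gamma\cdot D\phi>0$. Restricting $\phi$ to the half-line gives $\lambda\partial_x\phi\ge U'(x/\lambda)$, also at $x=0$. The second-order or nonlocal term is at least $\cL_0U(x/\lambda)$; at $x=0$ both vanish. So the value of $F$ is at most $(U-U'-\cL_0U)(x/\lambda)-f\le0$.

\subsection{The supersolution}

For small $x>0$ and $|t|\le1$, let
\[
H(x,t)=r^6\,\frac{1-ab/4}{1-bt}.
\]
The next lemma is where the condition $s_0<s$ is used.

\begin{lemma}\label{lem:H}
For all sufficiently small $x>0$, all $\lambda\in(0,1]$ and all $|t|\le1$,
\[
(\lambda\partial_x+\cL)H(x,t)\le Cr(x)^4\,|t-a(x)| .
\]
\end{lemma}

\begin{proof}
On $[x/2,3x/2]$ the function $r$ is comparable to $r(x)$, and
\begin{equation}\label{crude}
|\cL\phi(x)|\le Cx^2\sup_{[x/2,3x/2]}|\phi''| .
\end{equation}
By \eqref{ab}, the $t$-derivative of $(\lambda\partial_x+\cL)H$ is thus bounded by $Cr^4$. It remains to show that $(\lambda\partial_x+\cL)H\le0$ at $t=a(x)$. We fix $x$, freeze $t=a(x)$, and write
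\[
H(\cdot,t)=r^6(1+E)+Z,\qquad Z=r^6b\Big(t-\frac a4\Big),\qquad E=\frac{b^2t(t-a/4)}{1-bt}.
\]
By \eqref{ab}, $E$ and its first two derivatives are bounded, and $|Z'|\le Cr^6$. Hence
\begin{equation}\label{H1}
(\lambda\partial_x+\cL)H(x,t)\le Cr^6/x+\cL Z(x).
\end{equation}

From now on $r=r(x)$ and $\Phi=\Phi(x)$. Define
\[
\Psi_x(\theta)=r^{-6-s_0}Z(x+r\theta)\qquad\text{for }|\theta|\le\frac x{2r}.
\]
These functions are bounded in $C^2$, uniformly in $x$. Since $r/x\to0$, we have $\Psi_x-\Psi^0_x\to0$ in $C^2_{\rm loc}$ as $x\to0$, where
\[
\Psi^0_x(\theta)=\cos\Phi\cos(\Phi-\theta)-\tfrac14\cos^2(\Phi-\theta).
\]
Using $2(1-\cos\theta)\ge\sin^2\theta$, we find
\begin{align*}
\Psi_x^0(\theta)+\Psi_x^0(-\theta)-2\Psi_x^0(0)
&=-2\cos^2\Phi\,(1-\cos\theta)+\tfrac12\cos2\Phi\,\sin^2\theta\\
&\le-\tfrac12\sin^2\theta .
\end{align*}

A change of variables gives $\cL Z(x)=r^{6+s_0}(x/2r)^sJ_x$. Here $J_x=\Psi_x''(0)$ if $s=2$, and
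\[
J_x=\int_0^{x/2r}\big[\Psi_x(\theta)+\Psi_x(-\theta)-2\Psi_x(0)\big]\frac{d\theta}{\theta^{1+s}}\qquad\text{if }s<2 .
\]
The bracket is bounded by $C\min(\theta^2,1)$. In both cases we conclude that $\limsup_{x\to0}J_x<0$. So $\cL Z(x)\le-c\,r^6x^{2-k(s-s_0)}$ for small $x$. As $k(s-s_0)>3$, the right side of \eqref{H1} is negative for small $x$.
\end{proof}

Let $\eta=c_0/5$. On $\{0<x<2\lambda/\eta,\ |y|<z<1\}$, put $t=y/z$ and
\[
V=\underbrace{\frac{H(x,t)}z}_{V_1}+\underbrace{r^3(t-a)^2}_{V_2}+\underbrace{(2|t|-1)_+^3}_{V_3}+\underbrace{2z-\eta y}_{V_4}+\underbrace{\eta\Big(4+\frac x\lambda\Big)}_{V_5}.
\]
This function is $C^2$, and all five terms are nonnegative. Let
\[
\mathcal O=\{0<x<\lambda/\eta,\ |y|<z<1\}.
\]
We claim that, if $\lambda$ is small enough,
\begin{equation}\label{V}
V-\cA V\ge0\quad\text{in }\mathcal O\cap\Omega,\qquad\gamma\cdot DV\ge0\quad\text{in }\mathcal O\setminus\Omega .
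\end{equation}
In $\mathcal O$, $x$ is uniformly small when $\lambda$ is, and the constants below do not depend on $\lambda$. Write
\[
\partial=-\gamma\cdot D=\partial_y+b\,\partial_z,\qquad\text{so that}\qquad\cA=\lambda\partial_x+\cL-\partial,\qquad\partial t=\frac{1-bt}z .
\]

\smallskip
\emph{The terms $V_1$ and $V_2$.} We show that
\begin{equation}\label{V12}
\cA(V_1+V_2)\le Cr\ \text{ in }\mathcal O\cap\Omega,\qquad\partial(V_1+V_2)\le Cr\ \text{ in }\mathcal O\setminus\Omega .
\end{equation}
Since $V_1=r^6(1-ab/4)/(z-by)$, we have $\partial V_1=0$. By \eqref{ab} and \eqref{crude},
\[
\partial V_2=\frac{2r^3(t-a)(1-bt)}z,\qquad|(\lambda\partial_x+\cL)V_2|\le Cr .
\]
If $z\ge r$, then $|\partial V_2|\le Cr^2$, and $(\lambda\partial_x+\cL)V_1\le Cr^3$ by Lemma \ref{lem:H}. This gives \eqref{V12}.

If $z<r$, then $h=az$, so $P\in\Omega$ if and only if $t>a$. Outside $\Omega$ we have $\partial V_2\le0$. Inside $\Omega$, Lemma \ref{lem:H} gives
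\[
(\lambda\partial_x+\cL)V_1\le Cr^4(t-a)/z\le\partial V_2 .
\]
This proves \eqref{V12} in this case too.

\smallskip
\emph{The other terms.} The boundary is $\{t=h/z\}$, and $|h/z|\le\frac12$. The function $\partial V_3$ vanishes for $|t|\le\frac12$ and has the sign of $t$ elsewhere. Thus $\cA V_3=-\partial V_3\le0$ in $\Omega$, and $\partial V_3\le0$ outside. Next, $\partial V_4=2b-\eta$ lies in $[-2\eta,-\eta/2]$, so $\cA V_4\le2\eta$. Finally $\partial V_5=0$, $\cA V_5=\eta$ and $V_5\ge4\eta$.

Altogether, $V-\cA V\ge\eta-Cr$ in $\mathcal O\cap\Omega$, and $\partial V\le Cr-\eta/2$ in $\mathcal O\setminus\Omega$. This proves \eqref{V} for small $\lambda$, which we now fix.

\smallskip
Let $v_0=\min(V,1)$ in $\mathcal O$ and $v_0=1$ elsewhere, and let $v$ be the lsc envelope of $v_0$. We have
\[
V_1\ge\frac{r^6}{2z},\qquad V_3\to1\ \text{ as }|t|\to1,\qquad V_4\ge z,\qquad V_5\ge\frac{\eta x}\lambda .
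\]
Therefore $v_0$ is continuous off the plane $\{x=0\}$, and $v\le V$ wherever $V$ is defined. Moreover $f=0$ on the closure of $\{v_0<1\}$.

We check that $v$ is a supersolution at each point $P$. There are three cases.

(a) If $v(P)=1$, a test function touching from below has a local maximum at $P$. Both inequalities then hold, since $f\le1$.

(b) If $v(P)<1$ and $x>0$, then $v=V$ near $P$, and $v\le V$ at every point reached by a jump from $P$. The required inequality follows from \eqref{V}.

(c) Let $v(P)<1$ and $x=0$, and let $v-\phi$ have a local minimum at $P$, which we may take to be strict. Here $\sigma=0$, so the second-order or nonlocal term vanishes. Since $v(P)$ is the lower limit of $v_0$ from the side $x>0$, the function $V+\eps/x-\phi$ has local minima at points $P_\eps\in\mathcal O$ such that
\[
P_\eps\to P,\qquad V(P_\eps)\to v(P),\qquad\eps/x_\eps\to0 .
\]
These are minima over the part of $\mathcal O$ in a fixed ball around $P$. The jumps from $P_\eps$ have length at most $x_\eps/2\to0$, so they stay in that set. It follows that $\cA\phi\le\cA(V+\eps/x)$ and $\gamma\cdot D\phi=\gamma\cdot DV$ at $P_\eps$. Now $\cA(1/x)\le C/x$, so \eqref{V} gives
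\[
V(P_\eps)-\cA\phi(P_\eps)\ge-C\eps/x_\eps\ \text{ if }P_\eps\in\Omega,\qquad\gamma\cdot D\phi(P_\eps)\ge0\ \text{ otherwise}.
\]
Since $\cL\phi(P_\eps)\to0$ and $f(P)=0$, the limit $\eps\to0$ gives the required inequality.

\begin{proof}[Proof of Theorem \ref{thm:cex}]
For $N=3$, we have constructed a bounded subsolution $u$ and a bounded supersolution $v$ of \eqref{ex} with $\gamma\cdot Du=0$ in $\Omega^c$. They satisfy
\[
v(0)\le\lim_{x\to0^+}V(x,0,x)=4\eta<5\eta=u(0).
\]
For $N>3$, add a variable $z'\in\R^{N-3}$ and use $N$-dimensional cubes. Multiply $h$ by $\chi(|z'|)$, add $|z'|^2$ to $V$, restrict $\mathcal O$ to $|z'|<1$, and place the half-line in $\{z'=0\}$. In the region where $\Xi=1$, neither $\cA$ nor $\partial$ acts on $z'$, so the verification is unchanged.
\end{proof}

\begin{remark}
For local equations, both theorems also hold for the classical formulation on $\omegb$ of \cite[Section 7]{CIL}. In the proof of Theorem \ref{thm:comp}, take $\cD=\omegb$ and use \cite[Theorem 3.2]{CIL} in place of Lemma \ref{lem:JI}. In the example, restrict $u$ and $v_0$ to $\omegb$ before taking the envelope. At boundary points where $u=0$, and at the boundary points arising in (a)--(c), the boundary inequality follows by differentiating in the inward direction $-\gamma$.
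\end{remark}

\end{document}
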